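\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\def\opsi{\overline{\psi}}
\def\onab{\overline{\nabla}}
\def\p{\partial}
\def\ka{\kappa}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\S{\mathbb S}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Prescribed $k$-th mean curvature without monotonicity]
{Closed hypersurfaces with prescribed $k$-th mean curvature in hyperbolic and Euclidean space without radial monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent Let $\mathcal R^{n+1}(K)$, $n\ge2$, denote Euclidean space if $K=0$ and hyperbolic space if $K=-1$. In polar coordinates about a point $o$ its metric is $d\rho^2+\sn^2\!\rho\; g_{\S^n}$, with $\sn\rho=\rho$ or $\sinh\rho$ respectively. We put $\cs=\sn'$ and $\ct=\cs/\sn$. For $1\le k\le n$, the $k$-th mean curvature of an oriented hypersurface with principal curvatures $\ka_1,\dots,\ka_n$ is
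$$
H_k=\binom nk^{-1}\sigma_k(\ka),\qquad \sigma_k(\ka)=\sum_{i_1<\dots<i_k}\ka_{i_1}\cdots\ka_{i_k}.
$$
Given a positive function $\psi$ on the ambient space, we look for closed hypersurfaces $\mathcal M$ with
\begin{equation}\label{eq}
H_k=\psi(X)\qquad\text{for all }X\in\mathcal M .
\end{equation}
Finding reasonable conditions on $\psi$ for this goes back to Problem 59 in Yau's list \cite{Y}.

The theorems of Caffarelli, Nirenberg and Spruck \cite{CNS} for $K=0$ and of Jin and Li \cite{JL} for $K=-1$ assume two spherical barriers and the monotonicity condition $\p_\rho(\psi\sn^k\rho)\le0$. This condition gives the gradient estimate. It also forces the starshaped solution to be stable, so these theorems cannot detect unstable solutions. We replace it by a one-sided second order condition, under which both kinds of solutions can be found.

Fix a number $a\ge\sqrt{-K}$ and put $b=a^2+K\ge0$. The boundary of a smooth convex body is called \emph{$a$-convex} if all $\ka_i\ge a$, and \emph{strictly $a$-convex} if all $\ka_i>a$. Let $B$ be the open ball of radius $R$ about $o$, let $\psi>a^k$ be smooth on $\overline B$, and set
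$$
\chi=\frac1{\psi^{1/k}-a}.
$$
Our condition is that, for all orthonormal pairs of vectors $e,w$,
\begin{equation}\tag{H}
\onab^2\chi(e,e)+a\langle\onab\chi,w\rangle+b\chi+a\ge0 .
\end{equation}
Equivalently, $\chi''+b\chi+a\ge0$ along curves of geodesic curvature $a$. For $K=0$, $a=0$ it says that $\psi^{-1/k}$ is convex, which holds for every log-concave $\psi$. For $K=-1$, $a=1$ it says that $\chi''\ge-1$ along horocycles.

A \emph{barrier} is a closed immersed $C^2$ hypersurface, not necessarily connected, such that $|H_k|\le\psi$ at every point where its second fundamental form is definite. It is \emph{strict} if the inequality is strict at these points. Every closed immersed solution of (\ref{eq}) is a barrier, and so is the inner sphere in \cite{CNS,JL}.

Our main result is the following.

\begin{Theorem}\label{t1}
Let $1\le k\le n$. Assume that {\rm(H)} holds in $\overline B$ and that $\psi<\ct^kR$ on $\p B$.
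\begin{enumerate}
\item[(i)] Equation (\ref{eq}) has a smooth, closed, strictly $a$-convex solution in $B$ if and only if $\overline B$ contains a barrier. In that case there is a \emph{maximal} such solution, whose convex body contains every barrier in $\overline B$.
\item[(ii)] If $\overline B$ contains a strict barrier, there are at least two such solutions.
\end{enumerate}
\end{Theorem}

For $\ct\rho>a$ let $s(\rho)=(\ct\rho-a)^{-1}$. When $a=\sqrt{-K}$, this equals $\rho$ for $K=0$ and $(e^{2\rho}-1)/2$ for $K=-1$.

\begin{Corollary}\label{c1}
Let $a=\sqrt{-K}$. Let $\chi$ be a smooth positive function on $\mathcal R^{n+1}(K)$ which is convex along lines if $K=0$ and along horocycles if $K=-1$. Suppose that $\chi/s(\rho)\to\infty$ as $\rho\to\infty$. Then there is $\la_*>0$ such that, for $\la>0$, the equation
\begin{equation}\label{eqla}
H_k=(a+\la/\chi)^k
\end{equation}
has no closed immersed solution if $\la<\la_*$, at least one strictly $a$-convex solution if $\la=\la_*$, and at least two if $\la>\la_*$.
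\end{Corollary}

The corollary applies to $\chi=\psi^{-1/k}$ for every smooth positive log-concave probability density $\psi$ on $\R^{n+1}$. In hyperbolic space it applies, for example, to $\chi=\sum_j\cosh^3\operatorname{dist}(\cdot,p_j)$ with finitely many arbitrary points $p_j$.

In Euclidean space we can compare the maximal solution with all the others, whatever their shape or topology. A solution is called \emph{stable} if the largest eigenvalue of the linearized operator (\ref{J}) below is nonpositive.

\begin{Theorem}\label{t2}
In Corollary \ref{c1}, let $K=0$ and let $\chi$ be strictly convex. Consider all smooth, closed, connected, oriented immersed solutions of (\ref{eqla}).
\begin{enumerate}
\item[(i)] For $\la\ge\la_*$, the maximal solution is the only stable one.
\item[(ii)] For $\la=\la_*$, there is exactly one solution.
\item[(iii)] If $k=n$ and $D^2\log\chi>0$, there are exactly two solutions for each $\la>\la_*$.
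\end{enumerate}
\end{Theorem}

Our last theorem assumes no barriers. Let $a>0$. If $K=0$ put $d=2/a$. If $K=-1$ put $d=2r_1+2\log2$, where $s(r_1)=\max_{\overline B}\chi$. For $p\in\p B$ let $Z_p$ be the Killing field generating the translations along the geodesic from $o$ to $p$.

\begin{Theorem}\label{t3}
Let $1\le k\le n$ and $a>0$, and assume {\rm(H)} in $\overline B$. Suppose there is a sign $\ep=\pm1$ such that $\ep Z_p\chi>0$ on $\overline B\cap B_d(p)$ for every $p\in\p B$. Then (\ref{eq}) has a smooth, closed, strictly $a$-convex solution in $B$.
\end{Theorem}

For instance, if $\psi$ satisfies (H) on $\R^{n+1}$ and $\pm\langle X,D\psi\rangle\ge c|X||D\psi|>0$ for large $|X|$, then Theorem \ref{t3} applies on a large ball. Thus $\psi$ may tend to a constant at infinity, from above or from below.

Under the monotonicity condition, (\ref{eq}) was solved in $\R^{n+1}$ by Treibergs and Wei \cite{TW} for $k=1$, by Oliker \cite{O} for $k=n$, and in \cite{CNS} for all $k$. The sphere was treated in \cite{BLO,LO}, and hyperbolic space in \cite{JL}. Guan, Lin and Ma \cite{GLM} showed that the solution in \cite{CNS} is convex when $\psi^{-1/k}$ is convex. Recent work \cite{Yan,Yang} extends the curvature estimates for starshaped solutions to right-hand sides that depend on the normal.

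The nonperturbative results on unstable solutions that we know concern the extreme cases $k=1$ and $k=n$. The closest to Theorem \ref{t1} are the variational constructions of convex solutions in $\R^{n+1}$ by Tso \cite{T1} and Zhu \cite{Z} for $k=1$, and by Tso \cite{T2} and Wang \cite{W} for $k=n$. For $k=1$ there is also min-max theory \cite{ZZ,M}. Closest to Theorem \ref{t3} are the perturbation results of Cora and Musina \cite{CM} and the degree count of Rosenberg and Smith \cite{RS}. To our knowledge, Theorem \ref{t1}(ii) and Theorem \ref{t3} are new for $1<k<n$ in both spaces, and Theorem \ref{t2} is new for every $k$.

Condition (H) is a real restriction. It neither implies nor follows from monotonicity, and we do not treat arbitrary $\psi$. We also leave open the hyperbolic version of Theorem \ref{t2} and the exact number of solutions for $k<n$.

The proofs use the degree theory of Li \cite{L} on a set of convex bodies that need not contain a common point. Convexity takes the place of the gradient estimate, and the main task is to preserve strict $a$-convexity. For this we prove in Lemma \ref{L1} that $H_k^{1/k}-a$ is inverse concave as a function of the shifted curvatures $\ka_i-a$. The lemma is then used in a constant rank argument of the type in \cite{GLM}, in the viscosity form of \cite{BIS}. Shifted curvatures were studied in \cite{ACW}, and a condition similar to (H) appears in Xiao's work \cite{X} on the different equation $\sigma_k(\ka-a)=\psi$. The picture in Corollary \ref{c1} and Theorem \ref{t2} is modelled on the one for semilinear equations with convex nonlinearity \cite{CR}.

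\section{Basic formulae and a concavity lemma}

\noindent Let $\Gamma_k$ be the component of $\{\sigma_k>0\}$ containing the positive cone. On $\Gamma_k$ the function $f=H_k^{1/k}$ is concave and homogeneous of degree one, and $f_i=\p f/\p\ka_i>0$. Let $F$ be the corresponding function of symmetric matrices, with derivatives $F'$ and $F''$. We write $A=(h_{ij})$ for the second fundamental form, $\nu$ for the outer normal, and $\opsi=\psi^{1/k}=a+1/\chi$. Then (\ref{eq}) reads $F(A)=\opsi$. In a principal frame put
$$
L=\sum_if_i\nabla_i\nabla_i,\qquad Q=\sum_if_i\ka_i^2 .
$$
If all $\ka_i\ge0$ and $H_k>0$, then $\ka\in\Gamma_k$, and the Newton--Maclaurin inequalities give
\begin{equation}\label{NM}
\sum_if_i\ka_i=f,\qquad\sum_if_i\ge1,\qquad Q\ge f^2 .
\end{equation}
The last inequality is strict unless all $\ka_i$ are equal.

We recall some standard identities on a solution; compare \cite{JL}. Differentiating the equation twice and commuting derivatives gives, for each $p$,
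\begin{equation}\label{Sim}
\begin{split}
\sum_if_i\nabla_i\nabla_ih_{pp}={}&\nabla_p\nabla_p\opsi-F''(\nabla_pA,\nabla_pA)\\
&+\sum_if_i(\ka_p-\ka_i)(\ka_p\ka_i+K).
\end{split}
\end{equation}
If $r$ is the distance from a fixed point, $Y=\sn r\,\p_r$ and $\tau=\langle Y,\nu\rangle$, then
\begin{equation}\label{tau}
L\tau=\langle Y,\nabla\opsi\rangle+f\cs r-\tau Q .
\end{equation}
The variation of $\opsi-F(A)$ under a normal deformation with speed $u$ is
\begin{equation}\label{J}
Ju=Lu+\Big(Q+K\sum_if_i+\p_\nu\opsi\Big)u .
\end{equation}
The Newton tensor $T=\p\sigma_k/\p A$ is divergence free, so $J$ is symmetric with respect to the measure $f^{k-1}\,d\mathrm{vol}$. For a Killing field $Z$ we have $\dv(TZ^\top)=-k\sigma_k\langle Z,\nu\rangle$. Hence, if $\p\Omega$ solves (\ref{eq}),
\begin{equation}\label{KW}
\int_\Omega Z\psi=\int_{\p\Omega}\psi\langle Z,\nu\rangle=0 .
\end{equation}

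We shall often compare with spheres. Suppose a ball of radius $r$ touches an $a$-convex solution at $X$. If the ball lies inside the solution, then $\chi(X)\ge s(r)$. If it contains the solution and $\ct r>a$, then $\chi(X)\le s(r)$.

The function $s$ satisfies $s'>0$ and $s''=2(a+bs)s'$. Let $e,w$ be orthonormal and put $t^2=1-\langle e,\p_\rho\rangle^2$, $t\ge0$. Then $|\langle w,\p_\rho\rangle|\le t$. So, where $\rho>0$ and $\ct\rho>a$,
\begin{equation}\label{sconv}
\begin{split}
\onab^2s(e,e)+a\langle\onab s,w\rangle&\ge s''(1-t^2)+s't^2\ct\rho-as't\\
&\ge as'(2-t^2-t)\ge0 .
\end{split}
\end{equation}

The next lemma is the algebraic basis of the paper. For $a=0$ it is the well-known inverse concavity of $H_k^{1/k}$.

\begin{Lemma}\label{L1}
For every $a\ge0$, the function
$$
G(Y)=\frac1{F(aI+Y^{-1})-a}
$$
is concave on positive definite symmetric $n\times n$ matrices.
\end{Lemma}

\begin{proof}
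By scaling we may take $a=1$; the case $a=0$ follows in the limit. By the theorem of Davis \cite{D}, a concave symmetric function of the eigenvalues is a concave function of the matrix. It is therefore enough to consider $Y=\diag(y_i)$. We fix $k$, write $G_n$ for $G$, and use induction on $n\ge k$.

Let $n=k$. Put $\mu_i=1/y_i$, $\ka_i=1+\mu_i$ and $f=(\prod\ka_i)^{1/n}$. Differentiating twice, we see that concavity in $y$ is equivalent to
\begin{equation}\label{base}
\sum_{i,j}f_{ij}\xi_i\xi_j+2\sum_i\frac{f_i\xi_i^2}{\mu_i}\ge\frac2{f-1}\Big(\sum_if_i\xi_i\Big)^2\qquad\text{for all }\xi\in\R^n .
\end{equation}
Let $x_i=\xi_i/\ka_i$, $m=\frac1n\sum x_i$ and $\theta(\ka)=\frac{\ka-1}{\ka+1}$. Then $\sum f_i\xi_i=fm$, and the left side of (\ref{base}) equals
$$
f\Big(m^2+\frac1n\sum_i\frac{x_i^2}{\theta(\ka_i)}\Big).
$$
The function $\theta(e^t)=\tanh(t/2)$ is concave for $t\ge0$, so $\frac1n\sum\theta(\ka_i)\le\theta(f)$. By the Cauchy--Schwarz inequality, the left side of (\ref{base}) is at least
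$$
fm^2\Big(1+\frac1{\theta(f)}\Big)=\frac{2f^2m^2}{f-1}.
$$
This proves (\ref{base}).

Now let $n>k$. Put $v=n^{-1/2}(1,\dots,1)$, and let $M_0$ be the restriction of the quadratic form $M=Y^{-1}$ to $v^\perp$. If $P(t)=\det(tI-M)$, then Cramer's rule gives
$$
\det(tI-M_0)=P(t)\langle(tI-M)^{-1}v,v\rangle=P'(t)/n .
$$
The same relation holds for $I+M$ and $I+M_0$. Comparing coefficients, these two matrices have the same normalized $k$-th symmetric function. Hence $G_n(Y)=G_{n-1}(M_0^{-1})$. The matrix $M_0^{-1}$ is a Schur complement of $Y$:
$$
\langle M_0^{-1}z,z\rangle=\min_{t\in\R}\langle Y(z+tv),z+tv\rangle,\qquad z\in v^\perp .
$$
It is thus a concave function of $Y$ in the order of quadratic forms. Since $G_{n-1}$ is concave and nondecreasing in this order, $G_n$ is concave.
\end{proof}

We need Lemma \ref{L1} in differential form. Let $A=\diag(\ka_i)$ with $\mu_i=\ka_i-a\ge0$ and $f>a$. Let $\eta$ be a symmetric matrix whose $j$-th row and column vanish whenever $\mu_j=0$. Then
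\begin{equation}\label{conc}
F''(\eta,\eta)+2\sum_i\sum_{j:\,\mu_j>0}\frac{f_i\eta_{ij}^2}{\mu_j}\ge\frac{2F'(\eta)^2}{f-a}.
\end{equation}
Indeed, suppose first that $M=\diag(\mu_i)>0$. The curve $M(t)=(M^{-1}-tM^{-1}\eta M^{-1})^{-1}$ has $M'(0)=\eta$ and $M''(0)=2\eta M^{-1}\eta$, and (\ref{conc}) says that $1/(F(aI+M(t))-a)$ has nonpositive second derivative at $t=0$. In general, apply this to $A+\delta I$ and let $\delta\to0$.

The following inequality allows us to treat nonconvex solutions in Theorem \ref{t2}.

\begin{Lemma}\label{L2}
Let $\ka\in\Gamma_k$ and let $W$ be positive definite. Then
$$
\sum_if_i(\ka)\ka_i^2W_{ii}\ge\frac{f(\ka)^2}{F(W^{-1})}.
$$
\end{Lemma}

\begin{proof}
For $a=0$ the function $G$ is concave and homogeneous of degree one, so $G(W)\le G'(Y)W$ for all $Y>0$. With $Y=\diag(1/\ka_i)$ this is the claim for positive $\ka$. By continuity it holds for nonnegative $\ka\in\Gamma_k$.

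In general let $\ka_i^+=\max(\ka_i,0)$. It suffices to show that $f_i\ka_i^2/f^2$ does not increase when $\ka$ is replaced by $\ka^+$. This is clear if $\ka_i\le0$. If $\ka_i>0$, write $(\ka|i)$ for $\ka$ with the $i$-th entry deleted. Then
$$
\frac{f^2}{f_i}=kf\Big(\ka_i+\frac{\sigma_k(\ka|i)}{\sigma_{k-1}(\ka|i)}\Big).
$$
Both factors are positive on $\Gamma_k$. Both are nondecreasing in $\ka_j$ for $j\ne i$, the second by Newton's inequality. The segment from $\ka$ to $\ka^+$ lies in $\Gamma_k$, and the claim follows.
\end{proof}

\section{$C^2$-estimates and strict convexity}

\noindent In this section $\mathcal M=\p\Omega\subset\overline B$ is a smooth $a$-convex solution of (\ref{eq}). We begin with bounds that do not use (H).

\begin{Theorem}\label{t4}
The body $\Omega$ contains a ball of radius $c$, and $\ka_i\le C$ on $\mathcal M$. The constants $c,C>0$ depend only on $n,k,a,R$, $\min\psi$ and $\|\psi\|_{C^2(\overline B)}$.
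\end{Theorem}

\begin{proof}
By Maclaurin's inequality, $H_n\le f^n\le C$. If $K=-1$ we pass to the Klein model. There $\Omega$ is a Euclidean convex body, and on $\overline B$ the Euclidean and hyperbolic metrics and second fundamental forms are uniformly comparable. So in both cases the Euclidean Gauss curvature $K_E$ of $\mathcal M$ is at most $C$. Let $h$ be the Euclidean support function with respect to an interior point. In Euclidean terms,
$$
(n+1)|\Omega|=\int_{\mathcal M}h(\nu)\ge c\int_{\mathcal M}h(\nu)K_E=c\int_{\S^n}h\ge c\diam\Omega .
$$
Since $|\Omega|\le C(\diam\Omega)^{n+1}$, we get $\diam\Omega\ge c$ and then $|\Omega|\ge c$. The volume of a convex body is at most its inradius times its surface area, and the area of $\mathcal M$ is at most that of $\p B$. This gives the inscribed ball.

Define $\tau$ with respect to the centre of this ball. By convexity $\tau\ge\sn c$. Let $\ka_1$ be the largest principal curvature, and let $\Lambda=\max_{\mathcal M}\ka_1/\tau$. The tensor $A-\Lambda\tau g$ is nonpositive and has the null vector $e_1$ at a maximum point. At that point, (\ref{tau}) gives
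$$
\sum_if_i\nabla_i\nabla_ih_{11}\le\Lambda L\tau\le C\ka_1-\ka_1Q .
$$
On the other hand, (\ref{Sim}) and the concavity of $F$ give
$$
\sum_if_i\nabla_i\nabla_ih_{11}\ge-C(1+\ka_1)+f\ka_1^2-\ka_1Q+K\ka_1\sum_if_i .
$$
If $K=-1$, then $\ka_i\ge a\ge1$, so $\sum f_i\le f$. In both cases $f\ka_1^2\le C(1+\ka_1)$ at this point, and $\Lambda$ is bounded.
\end{proof}

\begin{Theorem}\label{t5}
If {\rm(H)} holds, then $\mathcal M$ is strictly $a$-convex.
\end{Theorem}

\begin{proof}
Let $\ka_n$ be the smallest principal curvature. Let $\zeta$ be a smooth function with $\zeta\le\ka_n$ near a point $X_0$ and $\zeta(X_0)=\ka_n(X_0)$. We claim that at $X_0$
\begin{equation}\label{visc}
L\zeta\le-a(Q-f^2)+C(\zeta-a)+C|\nabla\zeta| ,
\end{equation}
where $C$ depends on $\mathcal M$ and $\psi$ but not on $X_0$ or $\zeta$.

Choose a principal frame at $X_0$ and let $E=\{p:\ka_p=\ka_n\}$. The tensor $A-\zeta g$ is nonnegative, and its kernel at $X_0$ is spanned by the $e_p$ with $p\in E$. By \cite[Lemma 5]{BCD}, at $X_0$ we have
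\begin{gather}
\nabla_ih_{pq}=\delta_{pq}\nabla_i\zeta\qquad(p,q\in E),\label{b1}\\
\nabla_i\nabla_i\zeta\le\nabla_i\nabla_ih_{nn}-2\sum_{j\notin E}\frac{(\nabla_ih_{nj})^2}{\ka_j-\ka_n}.\label{b2}
\end{gather}
Let $\eta$ be the matrix $\nabla_nA$ with the rows and columns in $E$ replaced by zero. For $p\in E$, the Codazzi equation and (\ref{b1}) give $\nabla_nh_{pj}=\delta_{pn}\nabla_j\zeta$. Hence $\eta=\nabla_nA+O(|\nabla\zeta|)$ and $F'(\eta)=\nabla_n\opsi+O(|\nabla\zeta|)$. For $j\notin E$ we have $0<\ka_j-\ka_n\le\ka_j-a$ and $(\nabla_ih_{nj})^2\ge\eta_{ij}^2$. Multiply (\ref{b2}) by $f_i$, sum over $i$, and use (\ref{Sim}) and (\ref{conc}). Since $f-a=1/\chi$, we obtain
\begin{equation}\label{b3}
\begin{split}
L\zeta\le{}&\nabla_n\nabla_n\opsi-2\chi(\nabla_n\opsi)^2\\
&+\sum_if_i(\ka_n-\ka_i)(\ka_n\ka_i+K)+C|\nabla\zeta| .
\end{split}
\end{equation}

We estimate the two lines separately. From $\opsi=a+1/\chi$ and (H), with $e=e_n$ and $w=-\nu$,
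\begin{align*}
\nabla_n\nabla_n\opsi-2\chi(\nabla_n\opsi)^2
&=-\frac{\onab^2\chi(e_n,e_n)-\ka_n\p_\nu\chi}{\chi^2}\\
&\le\frac{a+b\chi}{\chi^2}+C(\ka_n-a).
\end{align*}
Replacing $\ka_n$ by $a$ in the factors of the sum in (\ref{b3}) changes it by at most $C(\ka_n-a)$. By (\ref{NM}) and $K\le0$,
\begin{align*}
\sum_if_i(\ka_i-a)(a\ka_i+K)&=aQ+(K-a^2)f-aK\sum_if_i\\
&\ge a(Q-f^2)+(f-a)(af+K)\\
&=a(Q-f^2)+\frac{a+b\chi}{\chi^2}.
\end{align*}
Inserting these two estimates in (\ref{b3}) proves (\ref{visc}).

Thus the nonnegative continuous function $m=\ka_n-a$ satisfies $Lm\le Cm+C|\nabla m|$ in the viscosity sense. By the strong maximum principle \cite{BD}, either $m>0$ everywhere or $m\equiv0$. Suppose $m\equiv0$. If $a>0$, then (\ref{visc}) with $\zeta\equiv a$ gives $Q=f^2$. So all $\ka_i$ equal $a$, contradicting $f>a$. If $a=0$, we have a contradiction at the point of $\mathcal M$ farthest from $o$, where all $\ka_i>0$.
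\end{proof}

\begin{Corollary}\label{c2}
Let $\chi$ range over a $C^\infty$-compact set of positive functions on $\overline B$ that satisfy {\rm(H)}. Then the corresponding $a$-convex solutions in $\overline B$ form a $C^\infty$-compact set, and on this set $\ka_i\ge a+c$ for some $c>0$.
\end{Corollary}

\begin{proof}
Take a sequence of solutions. By Theorem \ref{t4}, after passing to a subsequence, their bodies contain a fixed ball. They are then radial graphs about its centre with uniform $C^2$ bounds. Their principal curvatures lie in a compact subset of $\Gamma_k$, so the equations are concave and uniformly elliptic. The Evans--Krylov and Schauder estimates give a smoothly convergent subsequence. The limit is an $a$-convex solution, and it is strictly $a$-convex by Theorem \ref{t5}.
\end{proof}

\section{Proof of the main results}

\noindent We first set up the degree. Identify $\overline B$ with a Euclidean ball about the origin, using the Klein model if $K=-1$. Fix $0<\alpha<1$. Let $\mathcal K\subset C^{4,\alpha}(\S^n)$ be the open set of Euclidean support functions $h$ such that $W=\nabla^2h+hI>0$ and the corresponding body lies in $B$ and has strictly $a$-convex boundary. For $h\in\mathcal K$ define
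$$
\Psi_\chi(h)=a+\frac1{\chi(X)}-F(A),\qquad X=\nabla h+hx,\quad x\in\S^n .
$$
The second fundamental form is $W^{-1}$ times a positive function of $X$ and $x$. So $\Psi_\chi$ is an elliptic operator of second order, and its zeros are smooth. At a zero, its linearization is $J$ composed with multiplication by a positive function, which equals $1$ if $K=0$.

Let $\chi_t$, $t\in[0,1]$, be a path of positive functions satisfying (H), and suppose that no $a$-convex solution in $\overline B$ for any $\chi_t$ touches $\p B$. By Corollary \ref{c2}, all these solutions form a compact subset of $\mathcal K$. On a small neighbourhood of this subset the operators are uniformly elliptic, and the degree of \cite{L} is defined. We denote it by $\deg(\chi_t,\mathcal K)$. It does not depend on the neighbourhood or on $t$. In the same way we define $\deg(\chi_t,\mathcal U)$ for an open set $\mathcal U\subset\mathcal K$ whose relative boundary contains no solutions.

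By \cite{L}, this degree is additive, and it vanishes when there are no solutions. A solution at which the linearized operator is invertible has local degree $(-1)^m$, up to one common sign, where $m$ is the number of positive eigenvalues of that operator.

Note that (H) is preserved under convex combinations, under adding positive constants, and under multiplication by $t\in(0,1]$.

\begin{proof}[Proof of Theorem \ref{t1}]
The boundary assumption means that $\ct R>a$ and $\chi>s(R)$ on $\p B$. Under this inequality no barrier in $\overline B$, and in particular no solution, can touch $\p B$.

\smallskip
\emph{Step 1: the total degree is zero.} Consider $\chi+t$ with $t\ge0$. At the point of a solution farthest from $o$ we have $\chi+t\le s(R)$. So there are no solutions for large $t$, and
\begin{equation}\label{d0}
\deg(\chi,\mathcal K)=0 .
\end{equation}

\emph{Step 2: solutions that enclose a strict barrier.} Let $\mathcal M_0$ be a strict barrier, and let $\mathcal U\subset\mathcal K$ consist of the bodies that contain $\mathcal M_0$ in their interior. No solution lies on the relative boundary of $\mathcal U$. Indeed, where $\mathcal M_0$ touches such a solution from inside, its second fundamental form would be positive definite with $H_k\ge\psi$. We show that
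\begin{equation}\label{d1}
\deg(\chi,\mathcal U)=\pm1 .
\end{equation}

Choose $\rho_0<R$ with $\mathcal M_0\subset B_{\rho_0}(o)$. The convex hull of $\mathcal M_0$ contains a closed ball of some radius $r_0>0$. Fix $0<\delta<\min(s(r_0),\min\chi)$. Let $\gamma$ be a smooth convex nondecreasing function that vanishes on $(-\infty,s(\rho_0)]$ and satisfies $\gamma(s(R))>s(R)$. Put
$$
\chi_1=\delta+\gamma(s(\rho)),\qquad\chi_t=(1-t)\chi+t\chi_1 .
$$
By (\ref{sconv}), $\chi_1$ satisfies (H), and hence so does $\chi_t$. Also $\chi_t>s(R)$ on $\p B$, and $\chi_t\le\chi$ on $\mathcal M_0$, so $\mathcal M_0$ remains a strict barrier. Therefore $\deg(\chi,\mathcal U)=\deg(\chi_1,\mathcal U)$.

The convex function $\sigma\mapsto\delta+\gamma(\sigma)-\sigma$ is negative on $[s(r_0),s(\rho_0)]$ and positive at $s(R)$. It has exactly one zero $s(R_1)$ in $[s(r_0),s(R)]$, and its derivative there is positive. Since $R_1>\rho_0$, the sphere of radius $R_1$ about $o$ is a solution for $\chi_1$ in $\mathcal U$.

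Let $\p\Omega$ be any solution for $\chi_1$ in $\mathcal U$. Slide the ball of radius $r_0$ along a geodesic until its centre is $o$. It stays in $\overline B_{\rho_0}(o)$, where $\chi_1=\delta<s(r_0)$, so it never touches $\p\Omega$. Hence the least and greatest distances $\rho_-$ and $\rho_+$ from $o$ to $\p\Omega$ lie in $[r_0,R]$. Comparison with spheres gives $\chi_1(\rho_-)\ge s(\rho_-)$ and $\chi_1(\rho_+)\le s(\rho_+)$. Thus $\rho_-\ge R_1\ge\rho_+$, and $\p\Omega$ is the sphere of radius $R_1$. On this sphere
$$
J=\frac{\Delta_{\S^n}}{n\sn^2R_1}-\frac{\chi_1'(R_1)-s'(R_1)}{s(R_1)^2}.
$$
The zero order term is negative, so $J$ is invertible. This proves (\ref{d1}).

\smallskip
\emph{Step 3: conclusion.} By (\ref{d0}) and (\ref{d1}), there is one solution in $\mathcal U$ and another in $\mathcal K\setminus\overline{\mathcal U}$. This proves (ii).

If $\mathcal M_0$ is any barrier, then it is a strict barrier for $t\chi$ when $t<1$. For $t$ close to $1$, Step 2 gives a solution for $t\chi$ that encloses $\mathcal M_0$. Letting $t\to1$ and using Corollary \ref{c2}, we get a solution for $\chi$ whose body contains $\mathcal M_0$. A finite union of barriers is a barrier, and the set of solutions is compact. By the finite intersection property, some solution body contains all barriers. Conversely, every solution is a barrier. This proves (i).
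\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Equation (\ref{eqla}) is (\ref{eq}) with $\chi$ replaced by $\chi/\la$, and this function satisfies (H). Let $\la_*$ be the infimum of the $\la$ for which there is a barrier. Any sphere is a barrier for large $\la$, so $\la_*<\infty$.

At the point of a barrier farthest from $o$ we have $\chi\le\la s(\rho)$. Hence $\la_*\ge\inf(\chi/s)>0$. Moreover, for bounded $\la$ all barriers lie in a fixed ball, which we may choose so large that $\chi/\la>s$ on its boundary.

For $\la<\la_*$ there is no solution, since a solution is a barrier. A barrier for one value of $\la$ is strict for all larger values, so Theorem \ref{t1} gives two solutions for $\la>\la_*$. Letting $\la\downarrow\la_*$ and using Corollary \ref{c2}, we get a solution for $\la_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Write $\chi_\la=\chi/\la$, and let $\mathcal M$ be a solution as in the theorem. At its point farthest from $o$ the second fundamental form is definite. Since $\mathcal M$ is connected and $H_k>0$, we have $\ka\in\Gamma_k$ everywhere, after reversing the normal if necessary when $k$ is even. Let $\mu$ be the largest eigenvalue of $J$, with eigenfunction $v>0$.

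Let $\Omega$ be a smooth convex body with positive curvatures, and let $h$ be its support function, extended to be homogeneous of degree one. For $X\in\mathcal M$, let $y=Dh(\nu)$ be the point of $\p\Omega$ with normal $\nu$. Let $W=D^2h(\nu)|_{\nu^\perp}$ be the matrix of radii of curvature of $\p\Omega$ at $y$. Put
$$
u=h(\nu)-\langle X,\nu\rangle=\langle y-X,\nu\rangle .
$$
Since $L\nu=\nabla\opsi-Q\nu$, we have
$$
L(h(\nu))=\sum_if_i\ka_i^2W_{ii}+\langle y,\nabla\opsi\rangle-Qh(\nu).
$$
Together with (\ref{tau}) and (\ref{J}), this gives
$$
Ju=\sum_if_i\ka_i^2W_{ii}-f+\langle D\opsi(X),y-X\rangle .
$$
Now use $f=\opsi=1/\chi_\la$ and Lemma \ref{L2}. We find
\begin{equation}\label{key}
\begin{split}
\frac{Ju}{f^2}\ge{}&\Big[\frac1{F(W^{-1})}-\chi_\la(y)\Big]\\
&+\Big[\chi_\la(y)-\chi_\la(X)-\langle D\chi_\la(X),y-X\rangle\Big].
\end{split}
\end{equation}
The second bracket is nonnegative, and it is positive where $y\ne X$.

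\smallskip
(i) Take $\p\Omega$ to be the maximal solution. Then the first bracket in (\ref{key}) vanishes, and $u\ge0$ because $\mathcal M\subset\Omega$. If $\mathcal M\ne\p\Omega$, then $y\ne X$ somewhere, so $Ju\ge0$ and $Ju\not\equiv0$. Hence
$$
0<\int_{\mathcal M}f^{k-1}v\,Ju=\mu\int_{\mathcal M}f^{k-1}uv ,
$$
and $\mu>0$.

Whenever $\mu>0$, moving $\mathcal M$ a short distance in the direction $v\nu$ produces a hypersurface with $0<H_k<\chi_\la^{-k}$ everywhere. This is a strict barrier. If $\mathcal M$ were the maximal solution, this barrier would lie outside it, which is impossible. So the maximal solution is stable.

\smallskip
(ii) Suppose there is a solution for $\la_*$ other than the maximal one. By (i) it has $\mu>0$. The hypersurface just constructed is then a barrier for some $\la<\la_*$, a contradiction.

\smallskip
(iii) By Hadamard's theorem every solution is now embedded and strictly convex, so it belongs to $\mathcal K$ for a large ball $B$.

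First let $\mathcal M$ be the maximal solution for $\la$, and let $\p\Omega$ be the solution for $\la_*$. Then $\p\Omega$ is a strict barrier, so it lies strictly inside $\mathcal M$ and $u<0$. The first bracket in (\ref{key}) is positive, so $Ju>0$. Pairing with $v$ gives $\mu<0$.

Next let $\mathcal M=\p\Omega$ be any other solution, so that $\mu>0$. Write $\chi_\la^{-n}=e^{-V}$, where $D^2V>0$. Here $T=e^{-V}A^{-1}$, $f_i=f/(n\ka_i)$ and $Q=f\sigma_1/n$. Therefore, for every function $\phi$ on $\mathcal M$,
\begin{equation}\label{form}
-n\int_{\mathcal M}f^{n-1}\phi J\phi=\int_{\mathcal M}\Big[A^{-1}(\nabla\phi,\nabla\phi)-(\sigma_1-\p_\nu V)\phi^2\Big]e^{-V}.
\end{equation}
We use the following inequality of Kolesnikov and Milman \cite[Theorem 1.1]{KM}: if $\Omega$ is a smooth convex body with positive curvatures and $V$ is convex on $\Omega$, then the right side of (\ref{form}) is nonnegative whenever $\int_{\p\Omega}\phi e^{-V}=0$. Choose a smooth function $\theta$ with $\theta=0$ and $\p_\nu\theta=-1$ on $\p\Omega$. For small $t>0$ the function $V+t\theta$ is convex on $\Omega$. Applying the inequality to it, we see that (\ref{form}) is at least $t\int\phi^2e^{-V}$ on the hyperplane $\int\phi e^{-V}=0$. So $J$ has exactly one positive eigenvalue and no kernel.

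All solutions are thus nondegenerate, and by compactness there are finitely many. Up to a common sign, the maximal one has local degree $1$ and each of the others has local degree $-1$. By (\ref{d0}) there is exactly one other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\p\Omega$ be an $a$-convex solution for any right-hand side $\tilde\chi\le\max\chi$. Then $\diam\Omega\le d$. For $K=0$ this is Blaschke's rolling theorem. For $K=-1$, the inradius $r$ satisfies $s(r)\le\max\chi$, so $r\le r_1$. A horospherically convex body of inradius $r$ lies in a ball of radius $r+\log2$ by \cite{BM}.

We have $d\le R$. Otherwise $o\in B_d(p)\cap B_d(-p)$, and $Z_{-p}=-Z_p$ would contradict the hypothesis.

Let $\omega=\rho^2/2$ if $K=0$ and $\omega=\cosh\rho$ if $K=-1$. Let $x_p$ be the linear coordinate in the direction of $p$, in $\R^{n+1}$ or in the hyperboloid model. Then $Z_p\omega=x_p$, and this is positive on $B_d(p)$. Choose $r_0<R$ with $0<s(r_0)<\min\chi$, and put
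$$
\chi_\delta=s(r_0)+\ep\delta\omega .
$$
For small $\delta>0$ this function is positive and less than $\max\chi$, and it satisfies (H) because $a>0$. Every convex combination $\tilde\chi$ of $\chi$ and $\chi_\delta$ satisfies $\ep Z_p\tilde\chi>0$ on $\overline B\cap B_d(p)$. By (\ref{KW}), no $a$-convex solution for $\tilde\chi$ in $\overline B$ contains a point $p\in\p B$. Hence $\deg(\chi,\mathcal K)=\deg(\chi_\delta,\mathcal K)$.

For small $\delta$ there is a sphere about $o$, of radius $r_\delta\to r_0$, that solves the equation for $\chi_\delta$. On it,
$$
J=\frac{\Delta_{\S^n}+n}{n\sn^2r_\delta}-\frac{\ep\delta\sn r_\delta}{s(r_\delta)^2},
$$
which is invertible for small $\delta>0$. It remains to show that this sphere is the only solution.

Suppose $\p\Omega_\delta$ are other solutions, along a sequence $\delta\to0$. By Corollary \ref{c2}, a subsequence converges smoothly to an embedded hypersurface of constant $H_k$. By \cite{MR} this is a sphere. It has radius $r_0$ and some centre $q$. Let $\psi_\delta=(a+1/\chi_\delta)^k$. Then
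$$
Z_p\psi_\delta=-\ep\delta w_\delta x_p ,
$$
where $w_\delta$ converges uniformly to a positive constant. Dividing (\ref{KW}) by $\delta$ and passing to the limit gives $\int_{B_{r_0}(q)}x_p=0$ for all $p$. This integral is a positive multiple of $x_p(q)$, so $q=o$.

Thus $\p\Omega_\delta$ is a radial graph $r_\delta+z_\delta$ about $o$, with $z_\delta\not\equiv0$ and $z_\delta\to0$ smoothly. Subtracting the equations for $r_\delta+z_\delta$ and $r_\delta$ gives a linear elliptic equation for $z_\delta$. Its coefficients converge to those of a multiple of $\Delta_{\S^n}+n$. By the Schauder estimates, a subsequence of $z_\delta/\|z_\delta\|_\infty$ converges to a nonzero first spherical harmonic $z$.

Now subtract the identities (\ref{KW}) for $\Omega_\delta$ and for $B_{r_\delta}(o)$, and divide by $\delta\|z_\delta\|_\infty$. In the limit, $z$ is orthogonal to every linear function on $\S^n$. This is a contradiction. Hence $\deg(\chi,\mathcal K)=\pm1$, and (\ref{eq}) has a solution.
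\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ACW} B. Andrews, X. Chen and Y. Wei, Volume preserving flow and Alexandrov--Fenchel type inequalities in hyperbolic space, J. Eur. Math. Soc. 23 (2021).
\bibitem{BLO} J. L. M. Barbosa, J. H. S. Lira and V. Oliker, A priori estimates for starshaped compact hypersurfaces with prescribed $m$th curvature function in space forms, in: Nonlinear Problems in Mathematical Physics and Related Topics I, Kluwer, 2002.
\bibitem{BD} M. Bardi and F. Da Lio, On the strong maximum principle for fully nonlinear degenerate elliptic equations, Arch. Math. 73 (1999).
\bibitem{BM} A. Borisenko and V. Miquel, Total curvatures of convex hypersurfaces in hyperbolic space, Illinois J. Math. 43 (1999).
\bibitem{BCD} S. Brendle, K. Choi and P. Daskalopoulos, Asymptotic behavior of flows by powers of the Gaussian curvature, Acta Math. 219 (2017).
\bibitem{BIS} P. Bryan, M. Ivaki and J. Scheuer, Constant rank theorems for curvature problems via a viscosity approach, Calc. Var. PDE 62 (2023).
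\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, Nonlinear second order elliptic equations IV. Starshaped compact Weingarten hypersurfaces, in: Current Topics in Partial Differential Equations, Kinokuniya, 1986.
\bibitem{CM} G. Cora and R. Musina, Bubbles with constant mean curvature, and almost constant mean curvature, in the hyperbolic space, arXiv:2008.03227.
\bibitem{CR} M. Crandall and P. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, Arch. Rational Mech. Anal. 58 (1975).
\bibitem{D} C. Davis, All convex invariant functions of hermitian matrices, Arch. Math. 8 (1957).
\bibitem{GLM} P. Guan, C. S. Lin and X.-N. Ma, The Christoffel--Minkowski problem II: Weingarten curvature equations, Chinese Ann. Math. Ser. B 27 (2006).
\bibitem{JL} Q. Jin and Y. Y. Li, Starshaped compact hypersurfaces with prescribed $m$-th mean curvature in hyperbolic space, arXiv preprint, 2005.
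\bibitem{KM} A. Kolesnikov and E. Milman, Poincar\'e and Brunn--Minkowski inequalities on the boundary of weighted Riemannian manifolds, Amer. J. Math. 140 (2018).
\bibitem{L} Y. Y. Li, Degree theory for second order nonlinear elliptic operators and its applications, Comm. PDE 14 (1989).
\bibitem{LO} Y. Y. Li and V. Oliker, Starshaped compact hypersurfaces with prescribed $m$-th mean curvature in elliptic space, J. Partial Differential Equations 15 (2002).
\bibitem{M} L. Mazurowski, Prescribed mean curvature min-max theory in some non-compact manifolds, arXiv:2204.07493.
\bibitem{MR} S. Montiel and A. Ros, Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures, in: Differential Geometry, Longman, 1991.
\bibitem{O} V. Oliker, Hypersurfaces in $\R^{n+1}$ with prescribed Gaussian curvature and related equations of Monge--Amp\`ere type, Comm. PDE 9 (1984).
\bibitem{RS} H. Rosenberg and G. Smith, Degree theory of immersed hypersurfaces, arXiv:1010.1879.
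\bibitem{TW} A. Treibergs and S. W. Wei, Embedded hyperspheres with prescribed mean curvature, J. Differential Geom. 18 (1983).
\bibitem{T1} K. Tso, On the existence of convex hypersurfaces with prescribed mean curvature, Ann. Scuola Norm. Sup. Pisa 16 (1989).
\bibitem{T2} K. Tso, Convex hypersurfaces with prescribed Gauss--Kronecker curvature, J. Differential Geom. 34 (1991).
\bibitem{W} X.-J. Wang, Existence of convex hypersurfaces with prescribed Gauss--Kronecker curvature, Trans. Amer. Math. Soc. 348 (1996).
\bibitem{X} K. Xiao, Strictly $\la$-convex hypersurfaces with prescribed $\la$-shifted Weingarten curvature in $\R^{n+1}$, arXiv:2612.22193.
\bibitem{Yan} J. Yan, Global curvature estimates for $\sigma_k$ curvature equations with $k\ge n/2$, arXiv:2608.25665.
\bibitem{Yang} F. Yang, Global curvature estimates for $k$-convex hypersurfaces, arXiv:2609.15858.
\bibitem{Y} S.-T. Yau, Problem section, in: Seminar on Differential Geometry, Ann. of Math. Studies 102, Princeton, 1982.
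\bibitem{ZZ} X. Zhou and J. Zhu, Existence of hypersurfaces with prescribed mean curvature I: generic min-max, arXiv:1808.03527.
\bibitem{Z} X.-P. Zhu, Multiple convex hypersurfaces with prescribed mean curvature, Ann. Scuola Norm. Sup. Pisa 21 (1994).
\end{thebibliography}

\end{document}
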